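\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{bbm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbbm{1}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title{Large simplices and distances in dense subsets of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of positive upper Banach density in a finite product of Euclidean spaces and Heisenberg groups. We prove that there is a number $\lambda_0$, depending only on $A$, such that $A$ contains a congruent copy of every product of simplices whose altitudes are all at least $\lambda_0$. This extends Bourgain's simplex theorem to the Heisenberg group. In Euclidean spaces it shows that the threshold in a theorem of Lyall and Magyar can be chosen independently of the shapes and the relative sizes of the simplices. We also prove that dense subsets of any non-abelian simply connected nilpotent Lie group realize all large distances, for every continuous proper left-invariant distance. The main ingredients are a monotonicity property of the counting forms and the $L^2$ estimate for twisted convolution.
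\end{abstract}
\maketitle

\section{Introduction}

A measurable planar set of positive upper density realizes all sufficiently large distances. This answer to a question of Sz\'ekely \cite{Sz83}, found in \cite{Bou86,FM,FKW}, has been extended to many other configurations \cite{Bou86,CMP15,DK18,Kov20,LM18,LM19}. These theorems concern a one-parameter family of configurations in a Euclidean space, and they give a threshold that depends on the family. In this paper we obtain one threshold for all sufficiently large products of simplices, and we allow the ambient group to be non-commutative.

Let $G$ be a connected and simply connected nilpotent Lie group with Haar measure $|\cdot|$. Compact sets $\Omega_N\subseteq G$ of positive measure form a \emph{F{\o}lner sequence} if $|\Omega_Nz\,\triangle\,\Omega_N|/|\Omega_N|\to0$ uniformly for $z$ in compact sets. A measurable set $A\subseteq G$ has \emph{positive upper Banach density} if
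\[
\limsup_{N\to\infty}\frac{|A\cap\Omega_N|}{|\Omega_N|}>0
\]
for some F{\o}lner sequence. For instance, $\Omega_N$ can be arbitrary translates of cubes of side $N$ in $\R^d$, or arbitrary balls of radius $N$ in a Carnot group.

The Heisenberg group $\Hei^n$ is the set $\C^n\times\R$ with the product
\[
(w,t)(w',t')=\big(w+w',\,t+t'+\tfrac12\Imag\langle w,w'\rangle\big).
\]
We call $w$ the \emph{horizontal part} of $(w,t)$. The \emph{rotations} of $\Hei^n$ are the automorphisms $(w,t)\mapsto(Uw,t)$ with $U\in U(n)$. In $\R^d$ every point is its own horizontal part and the rotations are the elements of $SO(d)$. In both cases a \emph{congruent copy} of a set is its image under a rotation followed by a left translation. On $\Hei^n$ these maps are isometries of the Kor\'anyi distance and of the Carnot--Carath\'eodory distance.

A \emph{simplex} in $\R^d$ is a set of $k+1$ affinely independent points, where $1\le k\le d-1$. A \emph{simplex} in $\Hei^n$ is a set of $k+1$ points, where $1\le k\le n$, whose horizontal parts are affinely independent over $\C$. The \emph{altitude} at a vertex is the Euclidean distance from its horizontal part to the affine hull of the horizontal parts of the other vertices. In $\Hei^n$ we take the complex affine hull.

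\begin{theorem}\label{thm:simplices}
Let $G=G_1\times\cdots\times G_m$, where each $G_i$ is a Euclidean space of dimension at least two or a Heisenberg group. For every measurable set $A\subseteq G$ of positive upper Banach density there is $\lambda_0=\lambda_0(A)$ such that the following holds. If $\Delta_i\subseteq G_i$, $1\le i\le m$, are any simplices with all altitudes at least $\lambda_0$, then
\[
\Delta_1'\times\cdots\times\Delta_m'\subseteq A
\]
for some congruent copies $\Delta_i'$ of $\Delta_i$.
\end{theorem}

For the dilates of one fixed Euclidean simplex this is a theorem of Bourgain \cite{Bou86}. Lyall and Magyar \cite{LM18,LM19} treated the dilates $\lambda\Delta_1\times\cdots\times\lambda\Delta_m$ of a fixed Euclidean product, and Durcik and Stip\v{c}i\'c \cite{DS} improved the bounds in the unit cube version of their result. Kova\v{c} \cite{Kov20} obtained theorems for simplices and boxes whose edges grow like different powers of one parameter. The recent preprint \cite{Sph} covers the dilates of any fixed spherical configuration in a Euclidean space of suitable dimension. In Theorem \ref{thm:simplices} neither the shapes nor the relative sizes are fixed in advance. For example, a dense subset of $(\R^2)^m$ contains a box with side lengths $\lambda_1,\ldots,\lambda_m$ for \emph{all} $\lambda_1,\ldots,\lambda_m\ge\lambda_0(A)$.

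For $G=\Hei^n$ the theorem gives all large dilates of any simplex under $D_\lambda(w,t)=(\lambda w,\lambda^2t)$, which is the analogue of Bourgain's theorem. The $t$-coordinates of the vertices are in fact arbitrary. Some condition on the horizontal parts is necessary, since the dense set $\{(w,t):\dist(t,\Z)<1/10\}$ contains no congruent copy of $\{(0,0),(0,j+1/2)\}$ for any $j\in\Z$. We do not address configurations with more vertices than our definition of a simplex allows.

For pairs of points we can dispense with rotations and treat arbitrary distances.

\begin{theorem}\label{thm:distances}
Let $G$ be a non-abelian, connected and simply connected nilpotent Lie group, and let $A\subseteq G$ be a measurable set of positive upper Banach density. Then $A^{-1}A$ contains a coset of a non-trivial central one-parameter subgroup. Consequently, if $d$ is any continuous left-invariant distance on $G$ with compact closed balls, then
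\[
\{d(x,y):x,y\in A\}
\]
contains all sufficiently large real numbers.
\end{theorem}

To the best of our recollection, the statement about distances was obtained for the Kor\'anyi distance on $\Hei^n$ by Raani and Singh. We have not been able to verify that reference, and we claim no novelty for that special case. Theorem \ref{thm:distances} also applies to all left-invariant Riemannian and sub-Finsler metrics, and to distances whose spheres are piecewise flat, such as those with box-shaped balls.

The abelian case is different. Kolountzakis \cite{Kol04} proved that sets of positive upper density in a finite-dimensional normed space realize all large distances, provided that the unit ball is not a polytope. If instead $\|x\|=\max_j|\ell_j(x)|$ for finitely many linear forms $\ell_j$, then the Bohr set $\{x:\dist(\ell_j(x),\Z)<1/8\text{ for all }j\}$ has positive upper density and all its distances lie within $1/4$ of an integer. By a \emph{homogeneous distance} on a Carnot group we mean a continuous left-invariant distance which is multiplied by $\lambda$ under the dilation by $\lambda$. Its closed balls are compact, and on an abelian Carnot group it is given by a norm. Theorem \ref{thm:distances} therefore completes the solution of Sz\'ekely's problem for this class of spaces.

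\begin{corollary}\label{cor:carnot}
Let $G$ be a Carnot group with a homogeneous distance. Every measurable set of positive upper density in $G$ realizes all sufficiently large distances if and only if $G$ is not a normed space whose unit ball is a polytope.
\end{corollary}

We split a counting form into a structured part, an error part and a uniform part, as in \cite{CMP15,DK20,DS}. For products, the error part is handled by hypergraph regularity in \cite{LM19}, and by positivity and telescoping in one factor at a time in \cite{DK20,DS}. We also use positivity in one factor at a time, but we apply it to a minimization problem, in the manner of Birkhoff's proof of the mean ergodic theorem \cite{Bir39}. The smoothed form can only decrease under further smoothing. Once it is close to its infimum, it is almost insensitive to the positions of the vertices. No scales appear in this argument, which is why the threshold is independent of the simplices.

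In the uniform part we rotate one vertex while fixing the others, following Bourgain \cite{Bou86}. On the Heisenberg group, the decay of the Fourier transform of the spherical measure is replaced by an estimate for twisted convolution. This estimate needs no curvature. It is a quantitative form of the familiar decay of matrix coefficients modulo the center; compare \cite{HM79}.

\medskip
{\em Notation:} All measures are compactly supported Borel measures. For a measure $\nu$ on a group we write
\[
P_\nu F(x):=\int F(xg)\,d\nu(g),
\]
so that $P_\rho P_\nu=P_{\rho*\nu}$. The identity element is $e$ and the identity operator is $I$. The total variation norm of $\nu$ is $\|\nu\|$. On $\R^d$ we set $D_\lambda x:=\lambda x$.

\section{Counting forms and their three parts}\label{sec:forms}

Let $G=G_1\times\cdots\times G_m$ be a product of connected and simply connected nilpotent Lie groups. We regard each $G_i$ as a subgroup of $G$. For each $i$ we fix an integer $k_i\ge1$ and a closed subgroup $H_i\subseteq G_i$ which is isomorphic to a Euclidean space or to a Heisenberg group. In Theorem \ref{thm:simplices} we will take $H_i=G_i$. Put
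\[
p_i:=k_i+1,\qquad \kappa:=p_1\cdots p_m.
\]

Let $A\subseteq G$ have positive upper Banach density. After removing a null set we may assume that $A$ is a Borel set. We choose a F{\o}lner sequence for which
\[
\delta:=\lim_{N\to\infty}\frac{|A\cap\Omega_N|}{|\Omega_N|}
\]
exists and is positive, and we fix a non-principal ultrafilter $\mathcal U$ on the positive integers. If $\Phi(x,\omega)$ is a bounded Borel function of $x\in G$ and of a random parameter $\omega$, we set
\[
\M(\Phi):=\lim_{N\to\mathcal U}\frac1{|\Omega_N|}\int_{\Omega_N}\mathbb E\,\Phi(x,\omega)\,dx.
\]
The expectation is always taken before the limit, over all random variables that occur in $\Phi$. The inequalities of H\"older and Jensen hold for each $N$, so they hold for $\M$. If $g(\omega)$ takes values in a compact subset of $G$, then Fubini's theorem and the F{\o}lner property give
\begin{equation}\label{invariance}
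\M\big(\Phi(xg(\omega),\omega)\big)=\M\big(\Phi(x,\omega)\big).
\end{equation}

Let $\mu=(\mu_1,\ldots,\mu_m)$, where $\mu_i$ is a probability measure on $H_i^{p_i}$. Let $(z_i^0,\ldots,z_i^{k_i})$, $1\le i\le m$, be independent random tuples with laws $\mu_i$. For $h\in\mathcal H:=\prod_i\{0,\ldots,k_i\}$ we write $z_h:=(z_1^{h(1)},\ldots,z_m^{h(m)})\in G$. The counting form is
\[
\cN(\mu):=\M\Big(\prod_{h\in\mathcal H}\one_A(xz_h)\Big).
\]

Now let $\nu=(\nu_1,\ldots,\nu_m)$, where $\nu_i$ is a probability measure on $H_i$. We denote by $\nu_i^{\otimes}$ the $p_i$-fold product of $\nu_i$ with itself. We denote by $\mu_i^{\nu_i}$ the law of $(z_i^0g^0,\ldots,z_i^{k_i}g^{k_i})$, where the $g^a$ have law $\nu_i$ and are independent of each other and of the $z_i^a$. The \emph{smoothed form} is $\cN(\mu^\nu)$, where $\mu^\nu:=(\mu_1^{\nu_1},\ldots,\mu_m^{\nu_m})$. Finally, we set
\[
\beta:=\inf_\nu\,\cN(\nu_1^\otimes,\ldots,\nu_m^\otimes).
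\]

We will repeatedly vary the measure in the $i$-th factor while all other measures are fixed. In this situation we write $p=p_i$ and $z^a=z_i^a$, and we introduce the random function
\begin{equation}\label{frozen}
F(x):=\prod_{h\in\mathcal H:\,h(i)=0}\one_A(xz_h'),
\end{equation}
where $z_h'$ is $z_h$ with its $i$-th coordinate replaced by $e$. It takes values in $[0,1]$ and is independent of $(z^0,\ldots,z^{p-1})$. Different factors of $G$ commute, so when the $i$-th measure is $\mu_i$, $\mu_i^{\nu_i}$ or $\nu_i^\otimes$, the counting form equals
\begin{equation}\label{onefactor}
\M\Big(\prod_{a=0}^{p-1}F(xz^a)\Big),\qquad
\M\Big(\prod_{a=0}^{p-1}P_{\nu_i}F(xz^a)\Big),\qquad\text{or}\qquad
\M\big((P_{\nu_i}F)^p\big),
\end{equation}
respectively.

If $G_i$ is a Euclidean space or a Heisenberg group and $\Delta_i=\{v^0,\ldots,v^{k_i}\}\subseteq G_i$ is a simplex, we let $\mu_{\Delta_i}$ be the law of $(Uv^0,\ldots,Uv^{k_i})$, where $U$ is a uniformly random rotation.

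Theorem \ref{thm:simplices} follows from three lemmas.

\begin{lemma}\label{lem:structured}
We have $\beta\ge\delta^\kappa$.
\end{lemma}

\begin{lemma}\label{lem:error}
For every $\varepsilon>0$ there is a tuple $\nu$ such that
\[
|\cN(\mu^\nu)-\beta|\le\varepsilon
\]
holds for every tuple $\mu$.
\end{lemma}

\begin{lemma}\label{lem:uniform}
Suppose that $G$ is as in Theorem \ref{thm:simplices} and that $H_i=G_i$ for all $i$. For every tuple $\nu$ and every $\varepsilon>0$ there is $\lambda_0$ such that the following holds. If each $\Delta_i\subseteq G_i$ is a simplex with $p_i$ vertices and all altitudes at least $\lambda_0$, then $\mu=(\mu_{\Delta_1},\ldots,\mu_{\Delta_m})$ satisfies
\[
|\cN(\mu)-\cN(\mu^\nu)|\le\varepsilon.
\]
\end{lemma}

To deduce Theorem \ref{thm:simplices}, note that there are only finitely many possibilities for the numbers of vertices, so we may fix $k_1,\ldots,k_m$. Take $\varepsilon:=\delta^\kappa/3$. Choose $\nu$ by Lemma \ref{lem:error} and then $\lambda_0$ by Lemma \ref{lem:uniform}. For any simplices with altitudes at least $\lambda_0$, the tuple $\mu=(\mu_{\Delta_1},\ldots,\mu_{\Delta_m})$ satisfies
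\[
\cN(\mu)=\beta+\big(\cN(\mu^\nu)-\beta\big)+\big(\cN(\mu)-\cN(\mu^\nu)\big)\ge\delta^\kappa-2\varepsilon>0.
\]
Hence the integrand in $\cN(\mu)$ does not vanish identically. That is, there are $x\in G$ and rotations $U_i$ such that
\[
x_1(U_1\Delta_1)\times\cdots\times x_m(U_m\Delta_m)\subseteq A.
\]

The three lemmas are proved in Sections \ref{sec:structured}--\ref{sec:uniform}, and Theorem \ref{thm:distances} is proved in Section \ref{sec:distances}.

\section{The structured part: Proof of Lemma \ref{lem:structured}}\label{sec:structured}

We use the usual iteration of Jensen's inequality; compare \cite[Section 3]{DS}. Fix $\nu$ and consider the $m$-th factor. By \eqref{onefactor}, Jensen's inequality and \eqref{invariance},
\[
\cN(\nu_1^\otimes,\ldots,\nu_m^\otimes)=\M\big((P_{\nu_m}F)^{p_m}\big)\ge\M(P_{\nu_m}F)^{p_m}=\M(F)^{p_m}.
\]
By \eqref{frozen}, $\M(F)$ is a form of the same kind in which the $m$-th factor contributes only the vertex $e$. We repeat the step in the factors $m-1,\ldots,1$ and arrive at
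\[
\cN(\nu_1^\otimes,\ldots,\nu_m^\otimes)\ge\M(\one_A)^{p_1\cdots p_m}=\delta^\kappa.
\]
Taking the infimum over $\nu$ proves the lemma.

\section{The error part: Proof of Lemma \ref{lem:error}}\label{sec:error}

We need a lower bound for the defect in Jensen's inequality; see also \cite{AJS04}. For every integer $p\ge2$ and all $s,y\ge0$,
\begin{equation}\label{convex}
s^p\ge y^p+py^{p-1}(s-y)+|s-y|^p.
\end{equation}
If $s\ge y$, this follows by expanding $(y+(s-y))^p$. If $s<y$, we may assume by homogeneity that $y=1$ and $s=1-a$ with $0<a\le1$. The difference of the two sides is then $(1-a)^p-1+pa-a^p$. It vanishes at $a=0$, and its derivative $p(1-(1-a)^{p-1}-a^{p-1})$ is non-negative on $[0,1]$.

Let $\eta\in(0,1)$ and choose $\nu$ such that
\[
\cN(\nu_1^\otimes,\ldots,\nu_m^\otimes)\le\beta+\eta.
\]
We will show that this $\nu$ has the required property if $\eta$ is small enough.

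We start with the upper bound. If $u$ is a random function with values in $[0,1]$, then H\"older's inequality and \eqref{invariance} give
\[
\M\Big(\prod_{a=0}^{p-1}u(xz^a)\Big)\le\prod_{a=0}^{p-1}\M\big(u(xz^a)^p\big)^{1/p}=\M(u^p).
\]
By \eqref{onefactor}, this means that the counting form does not decrease when $\mu_i^{\nu_i}$ is replaced by $\nu_i^\otimes$, whatever the other measures are. Making this replacement for each $i$ in turn, we obtain
\begin{equation}\label{upper}
\cN(\mu^\nu)\le\beta+\eta\qquad\text{for every }\mu.
\end{equation}

For the lower bound we induct on the number of factors in which $\mu_i$ is arbitrary. For $0\le j\le m$, call $\mu$ \emph{$j$-admissible} if for every $i>j$ we have $\mu_i=\rho_i^\otimes$ with some probability measure $\rho_i$ on $H_i$. Let
\[
E_j:=\sup\big\{\beta+\eta-\cN(\mu^\nu):\ \mu\text{ is $j$-admissible}\big\}.
\]
These numbers are non-negative by \eqref{upper}. If $\mu_i=\rho_i^\otimes$, then $\mu_i^{\nu_i}=(\rho_i*\nu_i)^\otimes$. The definition of $\beta$ therefore gives $E_0\le\eta$. We claim that
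\begin{equation}\label{recursion}
E_j\le E_{j-1}+p_j\big(2E_{j-1}^{1/p_j}+\eta\big),\qquad 1\le j\le m.
\end{equation}

Let $\mu$ be $j$-admissible. Let $F$ be the function \eqref{frozen} for the $j$-th factor, formed with the measures $\mu_i^{\nu_i}$, $i\ne j$. Write $p=p_j$ and $u:=P_{\nu_j}F$, and let $(z^0,\ldots,z^{p-1})$ have law $\mu_j$. Then
\[
\cN(\mu^\nu)=\M\Big(\prod_{a=0}^{p-1}u(xz^a)\Big).
\]
Let $\rho$ be any probability measure on $H_j$. Replacing $\mu_j$ by $\rho^\otimes$ produces a $(j-1)$-admissible tuple, whose smoothed form is $\M((P_\rho u)^p)$. Thus
\begin{equation}\label{twosided}
\beta+\eta-E_{j-1}\le\M\big((P_\rho u)^p\big)\le\beta+\eta.
\end{equation}
Taking for $\rho$ the point mass at $e$, we see that $\M(u^p)$ obeys the same two bounds.

Let $g$ have law $\rho$ and be independent of all other random variables. We apply \eqref{convex} with $s=u(xg)$ and $y=P_\rho u(x)$. The linear term disappears when we average over $g$. By \eqref{invariance} and \eqref{twosided},
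\[
\M\big(|u(xg)-P_\rho u(x)|^p\big)\le\M(u^p)-\M\big((P_\rho u)^p\big)\le E_{j-1}.
\]
H\"older's inequality then yields
\begin{equation}\label{oscillation}
\M\big(|u(xg)-P_\rho u(x)|\big)\le E_{j-1}^{1/p}.
\end{equation}
The right-hand side does not depend on $\rho$, so we are free to adapt $\rho$ to $\mu_j$.

All the $z^a$ lie in a compact set $K\subseteq H_j$. Let $\rho$ be the normalized Haar measure on $D_R(B)$, where $B$ is a compact neighborhood of $e$ in $H_j$. Since translations are continuous in $L^1$, we can take $R$ so large that, for every $z\in K$, the laws of $gz$ and $g$ differ by at most $\eta$ in total variation. Using \eqref{invariance}, the triangle inequality and \eqref{oscillation}, we get for each $a$
\begin{align*}
\M\big(|u(xz^a)-u(x)|\big)&=\M\big(|u(xgz^a)-u(xg)|\big)\\
&\le\M\big(|u(xgz^a)-P_\rho u(x)|\big)+\M\big(|u(xg)-P_\rho u(x)|\big)\\
&\le2E_{j-1}^{1/p}+\eta.
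\end{align*}
As $0\le u\le1$, we may replace the factors $u(xz^a)$ by $u(x)$ one at a time, which gives
\[
\cN(\mu^\nu)\ge\M(u^p)-p\big(2E_{j-1}^{1/p}+\eta\big)\ge\beta+\eta-E_{j-1}-p\big(2E_{j-1}^{1/p}+\eta\big).
\]
This proves \eqref{recursion}.

By \eqref{recursion} and $E_0\le\eta$, the number $E_m$ is bounded by a function of $\eta,p_1,\ldots,p_m$ which tends to $0$ as $\eta\to0$. Every tuple $\mu$ is $m$-admissible, so
\[
\beta-E_m\le\cN(\mu^\nu)\le\beta+\eta\qquad\text{for every }\mu.
\]
Choosing $\eta$ sufficiently small completes the proof of Lemma \ref{lem:error}.

\section{The uniform part: Proof of Lemma \ref{lem:uniform}}\label{sec:uniform}

Let $H$ be one of the groups $H_i$. We write $\|T\|_{2\to2}$ for the norm of an operator $T$ on $L^2(H)$. Since $H$ is unimodular, $\|P_\sigma\|_{2\to2}\le\|\sigma\|$. We first record a standard transference statement.

\begin{lemma}\label{lem:transfer}
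If $\sigma$ is a finite signed measure on $H$ and $F$ is a random function on $G$ with $|F|\le1$, then
\[
\M\big(|P_\sigma F|^2\big)^{1/2}\le\|P_\sigma\|_{2\to2}.
\]
\end{lemma}

\begin{proof}
Both $G$ and $H$ are unimodular, so the Haar measure of $G$ disintegrates into Haar measures on the cosets $xH$. The operator $P_\sigma$ acts on each coset separately. Hence its norm on $L^2(G)$ is at most $\|P_\sigma\|_{2\to2}$, and
\[
\|P_\sigma(F\one_{\Omega_N})\|_{L^2(G)}\le\|P_\sigma\|_{2\to2}\,|\Omega_N|^{1/2}.
\]
By Minkowski's inequality and the F{\o}lner property,
\[
\|P_\sigma F-P_\sigma(F\one_{\Omega_N})\|_{L^2(\Omega_N)}\le\int|\Omega_N\setminus\Omega_Nz^{-1}|^{1/2}\,d|\sigma|(z)=o\big(|\Omega_N|^{1/2}\big),
\]
uniformly in $F$. Combining the two bounds and passing to the limit proves the lemma.
\end{proof}

The \emph{horizontal marginal} of a measure on $H$ is its image under the map that sends a point to its horizontal part. The next lemma is the source of all smoothing on the Heisenberg group. It makes no assumption on the distribution of the $t$-coordinate.

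\begin{lemma}\label{lem:central}
Let $S$ be a non-negative measure on $\Hei^n$ of mass at most $1$, whose horizontal marginal has a density $\psi\in L^2(\C^n)$. Let $\tau$ be a probability measure on the center $\{0\}\times\R$, and put $\widehat\tau(\xi):=\int e^{2\pi i\xi t}\,d\tau(t)$. Then
\[
\|P_S(I-P_\tau)\|_{2\to2}\le\sup_{\xi\ne0}\,|1-\widehat\tau(\xi)|\min\big\{1,|\xi|^{-n/2}\|\psi\|_{2}\big\}.
\]
\end{lemma}

\begin{proof}
We take the Fourier transform in $t$. At the frequency $\xi$, the operator $P_\tau$ is multiplication by $\widehat\tau(\xi)$, while $P_S$ acts on $u\in L^2(\C^n)$ by
\[
T_\xi u(w)=\int_{\C^n}u(w+w')\,e^{\pi i\xi\Imag\langle w,w'\rangle}\,\psi_\xi(w')\,dw'.
\]
Here $\psi_\xi$ is the density of the horizontal marginal of the complex measure $e^{2\pi i\xi t'}\,dS(w',t')$, so that $|\psi_\xi|\le\psi$ almost everywhere. Clearly $\|T_\xi u\|_2\le\|u\|_2$.

The operator $T_\xi$ is a twisted convolution. For $\xi=\pm1$ we use the classical inequality
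\[
\Big\|\int_{\C^n}u(\cdot+w')\,e^{\pm\pi i\Imag\langle\cdot,w'\rangle}\,v(w')\,dw'\Big\|_2\le\|u\|_2\|v\|_2,\qquad u,v\in L^2(\C^n);
\]
see \cite[Section 1.3]{Fol89}. It holds because the Weyl transform is an isometry from $L^2(\C^n)$ onto the Hilbert--Schmidt operators, and turns twisted convolution into composition. Rescaling $w$ and $w'$ by $|\xi|^{1/2}$ gives
\[
\|T_\xi u\|_2\le|\xi|^{-n/2}\|\psi_\xi\|_2\|u\|_2\le|\xi|^{-n/2}\|\psi\|_2\|u\|_2
\]
for all $\xi\ne0$. The lemma now follows from Plancherel's theorem in $t$.
\end{proof}

\begin{lemma}\label{lem:smoothing}
Let $S$ and $\nu$ be probability measures on $H$, and suppose that the horizontal marginal of $S$ is absolutely continuous. Let $S_r$ be the image of $S$ under $D_r$. Then
\[
\lim_{r\to\infty}\|P_{S_r}(I-P_\nu)\|_{2\to2}=0.
\]
\end{lemma}

\begin{proof}
The dilations are automorphisms of $H$. Thus the norm in question equals $\|P_S(I-P_{\nu'})\|_{2\to2}$, where $\nu'$ is the image of $\nu$ under $D_{1/r}$. The support of $\nu'$ shrinks to $e$ as $r\to\infty$. For any finite absolutely continuous measure $\sigma$ on $H$, continuity of translations in $L^1$ gives
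\begin{equation}\label{acmeasure}
\|P_\sigma(I-P_{\nu'})\|_{2\to2}\le\|\sigma-\sigma*\nu'\|\longrightarrow0.
\end{equation}
This settles the Euclidean case.

Now let $H=\Hei^n$ and $\theta>0$. Restrict $S$ to the points over which the density of its horizontal marginal is at most a large constant. This gives a measure $S'$ with $\|S-S'\|\le\theta$ whose horizontal marginal has a density in $L^2$. Let $\tau$ be the uniform probability measure on $\{0\}\times[0,s]$. As $s\to0$, $\widehat\tau$ tends to $1$ locally uniformly. By Lemma \ref{lem:central} we can therefore fix $s$ such that $\|P_{S'}(I-P_\tau)\|_{2\to2}\le\theta$, and hence
\[
\|P_S-P_{S'*\tau}\|_{2\to2}\le2\theta.
\]
By Fubini's theorem, $S'*\tau$ is absolutely continuous on $\Hei^n$. Applying \eqref{acmeasure} to it, we find that
\[
\limsup_{r\to\infty}\|P_S(I-P_{\nu'})\|_{2\to2}\le4\theta.
\]
Since $\theta$ was arbitrary, the lemma follows.
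\end{proof}

We turn to the proof of Lemma \ref{lem:uniform}. It suffices to replace $\mu_{\Delta_i}$ by $\mu_{\Delta_i}^{\nu_i}$ in one factor, with an error that tends to $0$ as $\lambda_0\to\infty$, uniformly in $\Delta_i$ and in the measures of the other factors. Let $F$ be as in \eqref{frozen}, let $\Delta_i=\{v^0,\ldots,v^{k}\}$, and put
\[
\phi:=F-P_{\nu_i}F.
\]
Note that $|\phi|\le1$. By \eqref{onefactor}, the error is a sum of $k+1$ terms of the form
\begin{equation}\label{term}
\M\Big(\phi\big(x\,Uv^a\big)\prod_{b\ne a}F_b\big(x\,Uv^b\big)\Big),
\end{equation}
where each $F_b$ is $F$ or $P_{\nu_i}F$, and $U$ is a uniformly random rotation independent of $F$.

Fix $a$ and pick $c\ne a$. By \eqref{invariance} we may replace $x$ by $x(Uv^c)^{-1}$. This replaces each $v^b$ by $(v^c)^{-1}v^b$ and does not change the altitudes. So we may assume that $v^c=e$.

Let $V$ be the linear span of the horizontal parts of the $v^b$, $b\ne a$. It is taken over $\R$ in the Euclidean case and over $\C$ in the Heisenberg case. The horizontal part of $v^a$ equals $w+r\zeta$, where $w\in V$, $\zeta$ is a unit vector orthogonal to $V$, and $r\ge\lambda_0$ is the altitude at $v^a$. We choose a real two-dimensional plane $\Pi$ orthogonal to $V$ with $\zeta\in\Pi$. In $\R^d$ this is possible because $\dim V=k-1\le d-2$. In $\Hei^n$ we take $\Pi=\C\zeta$.

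Let $R_\alpha$ be the rotation which turns $\Pi$ through the angle $\alpha$ and fixes its orthogonal complement pointwise. It fixes $v^b$ for all $b\ne a$. We identify a horizontal vector $y$ with the point $(y,0)$ in the Heisenberg case. Then
\[
R_\alpha v^a=v'\cdot(rR_\alpha\zeta),
\]
where $v'=w$ in $\R^d$, while $v'=(w,t)$ if $v^a=(w+r\zeta,t)\in\Hei^n$. In the second case we have used $\langle w,R_\alpha\zeta\rangle=0$.

Let $\alpha$ be uniformly distributed in $[0,2\pi)$. The rotations $U$ and $UR_\alpha$ have the same law, so we may substitute $UR_\alpha$ for $U$ in \eqref{term} and average over $\alpha$ first. Only the factor $\phi$ depends on $\alpha$. Let $\sigma_U$ be the uniform probability measure on the circle of radius $r$ about the origin in $U\Pi$. By \eqref{invariance} and the Cauchy--Schwarz inequality, the absolute value of \eqref{term} is at most
\[
\M\big(|P_{\sigma_U}\phi(x\,Uv')|\big)=\M\big(|P_{\sigma_U}\phi|\big)\le\M\big(|P_{\sigma_U}\phi|^2\big)^{1/2}.
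\]
Given $U$, let $y$ and $y'$ be independent points with law $\sigma_U$. Using \eqref{invariance} once more, we obtain
\[
\M\big(|P_{\sigma_U}\phi|^2\big)=\M\big(\phi(xy)\phi(xy')\big)=\M\big(\phi(x)\phi(xy^{-1}y')\big)=\M\big(\phi\,P_{S_r}\phi\big),
\]
where $S_r$ is the law of $y^{-1}y'$.

The plane $U\Pi$ is a uniformly random real plane in $\R^d$, or a uniformly random complex line in $\C^n$. Therefore $S_r$ is the image under $D_r$ of a measure $S$ which depends only on $G_i$. The horizontal marginal of $S$ is rotation invariant. Its radial part is the law of the distance between two independent uniform points of the unit circle, which is absolutely continuous. Hence the horizontal marginal of $S$ is absolutely continuous.

By Lemma \ref{lem:transfer}, the square of \eqref{term} is at most
\[
\M\big(|P_{S_r}(I-P_{\nu_i})F|^2\big)^{1/2}\le\sup_{r'\ge\lambda_0}\|P_{S_{r'}}(I-P_{\nu_i})\|_{2\to2}.
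\]
The last quantity depends neither on $\Delta_i$ nor on the other factors, and it tends to $0$ as $\lambda_0\to\infty$ by Lemma \ref{lem:smoothing}. This completes the proof of Lemma \ref{lem:uniform}, and with it the proof of Theorem \ref{thm:simplices}.

\section{Arbitrary distances: Proof of Theorem \ref{thm:distances}}\label{sec:distances}

The Lie algebra of $G$ is nilpotent and non-abelian, so its second center contains a non-central element $X$. Choose $Y$ such that $Z:=[X,Y]\ne0$. Then $Z$ is central, and $X,Y,Z$ span the Lie algebra of a closed subgroup $H$, which we identify with $\Hei^1$. The center $\{0\}\times\R$ of $H$ is $\exp(\R Z)$. We use the setting of Section \ref{sec:forms} with $m=1$ and $k_1=1$, and we write
\[
f:=\one_A,\qquad\varepsilon:=\delta^2/14.
\]

Let $B_r:=\{w\in\C:|w|\le r\}$. For a bounded Borel function $\varphi\colon B_r\to\R$, let $S_r^\varphi$ be the law of $(w,\varphi(w))$, where $w$ is uniformly distributed in $B_r$. We claim that there is $r>0$ such that
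\begin{equation}\label{graphs}
\M\big(f\,P_{S_r^\varphi}f\big)\ge\delta^2/2\qquad\text{for every such }\varphi.
\end{equation}

First we consider $\varphi=0$. Lemmas \ref{lem:structured} and \ref{lem:error}, applied to the subgroup $H$, give a probability measure $\nu$ on $H$ such that
\[
\M\big(P_\nu f\cdot P_{S_r^0}P_\nu f\big)\ge\delta^2-\varepsilon\qquad\text{for all }r>0.
\]
The measure $S_r^0$ is invariant under inversion, so \eqref{invariance} implies
\[
\M\big(f\,P_{S_r^0}f\big)-\M\big(P_\nu f\cdot P_{S_r^0}P_\nu f\big)=\M\big((f+P_\nu f)\,P_{S_r^0}(f-P_\nu f)\big).
\]
Moreover, $S_r^0$ is the image of $S_1^0$ under $D_r$. By Lemmas \ref{lem:transfer} and \ref{lem:smoothing}, the right-hand side tends to $0$ as $r\to\infty$. Thus, for all large $r$,
\begin{equation}\label{flat}
\M\big(f\,P_{S_r^0}f\big)\ge\delta^2-3\varepsilon.
\end{equation}

Next we apply Lemma \ref{lem:error} to the subgroup $\{0\}\times\R$, with $\varepsilon^2$ in place of $\varepsilon$. It gives a probability measure $\tau$ on this subgroup and a number $\beta'$ such that $u:=P_\tau f$ satisfies
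\[
\big|\M\big(u(x)u(xc)\big)-\beta'\big|\le\varepsilon^2
\]
for every bounded random element $c$ of $\{0\}\times\R$. This includes $c=e$, and so
\[
\M\big(|u(xc)-u(x)|^2\big)=2\M(u^2)-2\M\big(u(x)u(xc)\big)\le4\varepsilon^2.
\]
We take $c=(0,\varphi(w))$ and note that $(w,\varphi(w))=(w,0)c$. By \eqref{invariance} and the Cauchy--Schwarz inequality,
\begin{equation}\label{shift}
\big|\M\big(f\,P_{S_r^\varphi}u\big)-\M\big(f\,P_{S_r^0}u\big)\big|\le\M\big(|u(xc)-u(x)|\big)\le2\varepsilon
\end{equation}
for all $r$ and $\varphi$.

Finally, the horizontal marginal of $S_r^\varphi$ has a density with $L^2$ norm $(\pi r^2)^{-1/2}$. Lemmas \ref{lem:transfer} and \ref{lem:central} give
\begin{equation}\label{high}
\big|\M\big(f\,P_{S_r^\varphi}(f-u)\big)\big|\le\sup_{\xi\ne0}\,|1-\widehat\tau(\xi)|\min\big\{1,(\pi r^2|\xi|)^{-1/2}\big\}.
\end{equation}
Since $\widehat\tau$ is continuous and $\widehat\tau(0)=1$, the right-hand side is at most $\varepsilon$ for all large $r$, regardless of $\varphi$. We fix a large $r$ and combine \eqref{flat} and \eqref{shift} with \eqref{high}, which we use both for $\varphi$ and for the zero function. This yields
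\[
\M\big(f\,P_{S_r^\varphi}f\big)\ge\delta^2-7\varepsilon=\delta^2/2,
\]
which is \eqref{graphs}.

Now consider the set
\[
W:=\{z\in H:|A\cap Az^{-1}|>0\}\subseteq A^{-1}A.
\]
It is open in $H$, because $z\mapsto|A'\cap A'z^{-1}|$ is continuous for every measurable $A'\subseteq A$ of finite measure. We show that $\{w\}\times\R\subseteq W$ for some $w\in B_r$. Suppose that this fails. Then the compact sets
\[
K_T:=\{w\in B_r:(w,t)\notin W\text{ for some }t\in[-T,T]\}
\]
increase to $B_r$ as $T\to\infty$. Choose $T$ such that $|B_r\setminus K_T|<\delta^2|B_r|/2$. For $w\in K_T$ let $\varphi(w)$ be the smallest $t\in[-T,T]$ with $(w,t)\notin W$, and let $\varphi=0$ on $B_r\setminus K_T$. The function $\varphi$ is lower semicontinuous on $K_T$, so it is a bounded Borel function. If $w\in K_T$ and $z=(w,\varphi(w))$, then $f(x)f(xz)=0$ for almost every $x\in G$. By Fubini's theorem,
\[
\M\big(f\,P_{S_r^\varphi}f\big)\le\frac{|B_r\setminus K_T|}{|B_r|}<\frac{\delta^2}2,
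\]
which contradicts \eqref{graphs}.

We have found $z\in G$ such that $z\exp(\R Z)\subseteq A^{-1}A$. Let $d$ be a distance as in the statement of the theorem. The function $t\mapsto d(e,z\exp(tZ))$ is continuous. It is also unbounded, since the closed balls of $d$ are compact. Hence it takes every value $\lambda\ge d(e,z)$. Writing the corresponding element $z\exp(tZ)$ as $x^{-1}y$ with $x,y\in A$, we get $d(x,y)=\lambda$ by left invariance. This completes the proof of Theorem \ref{thm:distances}.

\end{document}
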